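\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\U}{\tilde U}
\newcommand{\W}{\tilde W}
\newcommand{\K}{\tilde K}
\newcommand{\la}[1]{\langle #1\rangle}

\title{Diffraction by a quarter-plane.\\ A short proof of the additive crossing reformulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scattering of a plane wave by a Dirichlet quarter-plane leads to a
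Wiener--Hopf equation in two complex variables. Assier and Shanin continued its
unknown functions analytically, and exchanged the boundary conditions for
analyticity conditions together with the additive crossing of two branch lines.
A shorter proof of these results is given. The transform of the field is split
into four quadrant transforms, and a single one-variable Wiener--Hopf argument
shows that none of them has a cut in both variables. This makes the second
stage of continuation and the Laplace-type uniqueness theorems of the original
proof unnecessary. The exponential decay of the field, previously assumed, is
proved, and a growth condition left implicit in the original statement is shown
to be indispensable.
\end{abstract}

\section{Introduction and earlier work}

\paragraph*{From the half-plane to the quarter-plane.}
The Wiener--Hopf method solves the half-plane problem because both unknown
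functions are transforms of functions supported on half-lines, so that each is
analytic in a half-plane \cite{Noble}. For the quarter-plane there are two
spectral variables. One unknown, $\W$, comes from a quadrant and is analytic in
a product of half-planes. The other, $\U'$, comes from the remaining three
quadrants and has no such domain. Radlow \cite{Radlow} proposed a closed-form
solution, now known not to be exact (see \cite{AA}), and Meister and Speck
\cite{MS} expressed the solution through an infinite succession of half-plane
operations.

\paragraph*{The additive crossing reformulation.}
Assier and Shanin \cite{AS} found a substitute for the missing analyticity.
They continued $\U'$ to a product of two cut lower half-planes, and showed that
its support condition amounts to a linear relation between its four boundary
values on the cuts, which they named \emph{additive crossing}. The resulting
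reformulation is their main theorem \cite[\S4.4]{AS}, restated in
\cite[Theorem~2.2]{AS2}.

Their proof has three stages. A double integral formula continues $\W$ in one
variable, and several contour deformations treat the boundary of the new
domain. The continued function is then inserted in a second double integral,
taken along a cut, to reach the product of the lower half-planes. Lastly, the
inverse Fourier integral is wrapped around both cuts, and additive crossing is
extracted from a uniqueness theorem for Laplace transforms along curves. Kunz
and Assier \cite{KA} adapted this scheme to a penetrable wedge. Assier, Shanin
and Korolkov \cite[Appendix~A]{ASK} gave another proof of additive crossing. It
starts from the second integral formula and follows principal value integrals
around the branch points.

\paragraph*{Splitting into quadrants.}
The ingredients used below are not new. The decomposition of $\U'$ into three
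quadrant transforms is mentioned, and set aside, in \cite[\S2.3]{AS}. A similar
splitting is used for lattice walks in \cite{BM}. Our Wiener--Hopf argument is
that of \cite[Appendix~A]{AS}. It ends with two expressions that both vanish,
of which only the first is used there. Assier and Abrahams \cite{AA} keep both
halves of a related argument in order to examine Radlow's ansatz. Our
observation is that the second expression continues \emph{one quadrant
transform} in $\xi_1$ without producing any cut in $\xi_2$. The full domain of
$\U'$ and its additive crossing then follow by adding three functions.

\paragraph*{Aim of the paper.}
With the numbering of the arXiv version of \cite{AS}, we prove:
\begin{itemize}
\item the first integral formula and all the domains, residues and boundary
properties of \cite[Theorems~3.1, 3.3, 3.5, 3.8]{AS}
(Theorems~\ref{th:WH} and~\ref{th:domains});
\item the reformulation by additive crossing, in both directions
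(Theorem~\ref{th:main}).
\end{itemize}
The second integral formula \cite[Theorem~3.6]{AS} plays no part in the proof,
but we recover it as Theorem~\ref{th:second}. No result of \cite{AS} is
assumed.

Two hypotheses deserve comment. First, we read the edge and vertex conditions
as finiteness of energy, as is done in \cite{AS2,ASK}; see Lemma~\ref{lem:u}
and Remark~\ref{rem:meixner} for the link with the pointwise conditions.
Second, the contour deformation of \cite[\S4.3]{AS} tacitly needs a growth
bound in the lower half-planes. We state this bound, prove that the solution
satisfies it, and show that the theorem is false without it.

\paragraph*{Plan of the paper.}
Section~\ref{sec:problem} sets up the problem, Section~\ref{sec:cont} continues
the spectral functions, and Section~\ref{sec:add} proves the reformulation.
Appendix~\ref{app:u} establishes the decay estimate that is conjectured in
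\cite{AS}, and Appendix~\ref{app:second} derives the second formula.

\section{The functional problem}\label{sec:problem}

\subsection{The physical problem}

Let $k^2=1+i\epsilon$, with $\epsilon>0$ and $\Im k>0$. The incident plane wave
$u^{\rm in}$ equals $e^{i(k_1x_1+k_2x_2)}$ on $x_3=0$, where $\Im k_{1,2}>0$.
Fix $\kappa$ such that
\[
0<3\kappa<\min(\Im k,\Im k_1,\Im k_2).
\]
For small $\epsilon$, the number called $\kappa$ in \cite{AS} qualifies. Let
$Q_1,\dots,Q_4$ be the open quadrants of the plane $x_3=0$, numbered
anticlockwise, the screen being $Q_1=\{x_1>0,\ x_2>0\}$. The scattered field is
even in $x_3$, so we work in $\Omega=\{x_3>0\}$. A \emph{solution} is a
function $u\in H^1(\Omega)$ such that $u=-u^{\rm in}$ on $Q_1$ and
\begin{equation}\label{eq:weak}
B(u,v):=\int_\Omega(\nabla u\cdot\nabla\bar v-k^2u\bar v)\dd x=0
\quad\text{for all $v\in H^1(\Omega)$ vanishing on $Q_1$.}
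\end{equation}
This expresses the Helmholtz equation in $\Omega$ and the Neumann condition off
the screen. The following facts are proved in Appendix~\ref{app:u}.

\begin{lemma}\label{lem:u}
There is exactly one solution, and $e^{3\kappa|x|}u\in H^1(\Omega)$. It tends
to zero at infinity. The total field $u+u^{\rm in}$ is bounded near the vertex
and is $O(\rho^{1/2})$ at distance $\rho$ from any other point of an edge.
\end{lemma}

\subsection{The functional equation and the quadrant transforms}

Write $\xi=(\xi_1,\xi_2)$, $\la{\cdot}=1+|\cdot|$ and
$\F[\phi](\xi)=\int_{\R^2}\phi\,e^{i(\xi_1x_1+\xi_2x_2)}\dd x_1\dd x_2$.
\emph{Polynomial growth} means a bound $C\la{\xi}^N$. Put
\[
\K=(k^2-\xi_1^2-\xi_2^2)^{-1/2},\qquad T=\frac1{(\xi_1+k_1)(\xi_2+k_2)},
\]
with $\Im\K^{-1}>0$ on $\R^2$. Note that $T$ is the transform of the Dirichlet
data, extended by zero outside $Q_1$. To a function $\W$ we associate
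\begin{equation}\label{eq:ansatz}
\U=-i\K\W,\qquad \U'=\U-T,\qquad u=\F^{-1}\bigl[\U e^{ix_3/\K}\bigr].
\end{equation}
On $\R^2$, both $|\K^{-1}|$ and $\Im\K^{-1}$ are comparable with $\la\xi$. By
Plancherel's theorem, the solutions of the Helmholtz equation in $H^1(\Omega)$
are therefore exactly the fields \eqref{eq:ansatz} for which
\begin{equation}\tag{E}\label{eq:E}
\int_{\R^2}|\U(\xi)|^2\la\xi\dd\xi<\infty .
\end{equation}
On $x_3=0$ they have $u=\F^{-1}[\U]$ and $\partial_3u=\F^{-1}[\W]$. Hence such
a field is the solution if and only if
\begin{itemize}
\item[1.] $\W$ is \emph{1/4-based}: the distribution $\F^{-1}[\W]$ is supported
in $\overline{Q_1}$;
\item[2.] $\U'$ is \emph{3/4-based}: the distribution $\F^{-1}[\U']$ vanishes
in $Q_1$.
\end{itemize}
(Condition~1 is equivalent to \eqref{eq:weak} by Green's formula, because any
trace vanishing on $Q_1$ can be translated and mollified into
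$C_c^\infty(\R^2\setminus\overline{Q_1})$.)

From here to the end of Section~\ref{sec:cont}, $\W$ and $\U$ belong to the
solution. Since $2\sqrt2<3$, Lemma~\ref{lem:u} and the trace theorem give
\begin{equation}\label{eq:tube}
\sup_{|\eta_1|,|\eta_2|\le2\kappa}\ \int_{\R^2}|\U(\xi+i\eta)|^2\la\xi\dd\xi<\infty .
\end{equation}
Similarly, $e^{2\kappa(x_1+x_2)}\partial_3u$ has a trace in $H^{-1/2}(\R^2)$,
which is supported in $\overline{Q_1}$. The Laplace transform of a tempered
distribution supported in a quadrant is analytic in the product of the open
upper half-planes, with polynomial growth away from their boundaries
\cite[Theorem~IX.16]{RS}. Thus
\begin{equation}\label{eq:Wplus}
\W\text{ is analytic and of polynomial growth for }\Im\xi_{1,2}\ge-\kappa .
\end{equation}
Finally, let $\U_j$ be the transform of the restriction of $u$ to $Q_j$, so
that
\begin{equation}\label{eq:split}
\U'=\U_2+\U_3+\U_4 .
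\end{equation}
By Lemma~\ref{lem:u}, $\U_j$ is analytic and bounded when, for $m=1,2$, we have
$\Im\xi_m\ge-2\kappa$ if $x_m>0$ on $Q_j$, and $\Im\xi_m\le2\kappa$ if $x_m<0$
on $Q_j$. Exchanging the indices $1$ and $2$ of $x$, $\xi$ and $k$ exchanges
$\U_2$ and $\U_4$. We refer to this as \emph{symmetry}.

\section{Analytical continuation of the spectral functions}\label{sec:cont}

\subsection{Cuts and factorisation}

For one complex variable $z$, let $s(z)=\sqrt{k^2-z^2}$ with $\Im s>0$. This
function is even, and analytic off the cuts $h^\pm=\{\pm s(\tau):\tau\in\R\}$.
On the shores of the cuts it is real. We have
\begin{equation}\label{eq:s}
(\Im z)^2+(\Im s(z))^2\ge(\Im k)^2>9\kappa^2 .
\end{equation}
Indeed, write $(z,s)=p+iq$ with $p,q\in\R^2$. Then
$|p|^2-|q|^2=(\Re k)^2-(\Im k)^2$ and $p\cdot q=\Re k\,\Im k$. If $|q|<\Im k$,
the first relation gives $|p|<\Re k$, which contradicts the second. In
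particular, the cuts lie in $|\Im z|>3\kappa$.

Let $\hat H^\pm$ be the open upper and lower half-planes, and put
\[
H^-=\hat H^-\setminus h^-,\qquad H_j^-=H^-\setminus\{-k_j\},\qquad
D_j=\mathbb C\setminus(h^-\cup\{-k_j\}).
\]
As in \cite{AS}, the poles $-k_j$ lie in $H^-$. This holds whenever
$0<k_j/k<1$. The two shores of $h^-$ form the contour
\[
P:\quad z=-s(\tau),\qquad -\infty<\tau<\infty,
\]
which is what the real axis becomes when it is pushed down onto the cut. On $P$
we have $s(z)=\tau$, and $s$ is a local coordinate there. \emph{Analytic on
$P$} will mean analytic in this coordinate. Except at the branch point $-k$,
this is ordinary analytical continuation through a shore.

Put $\gamma(\xi_1,\xi_2)=\sqrt{s(\xi_1)+\xi_2}$, with the principal root. Where
$\Im(s(\xi_1)+\xi_2)>0$, it is analytic and takes values in the open first
quadrant. By \eqref{eq:s}, the factorisation
\begin{equation}\label{eq:fact}
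\K^{-1}=\gamma(\xi_1,\xi_2)\,\gamma(\xi_1,-\xi_2)
\end{equation}
holds for $|\Im\xi_{1,2}|\le\kappa$, with factors that are analytic and bounded
away from zero. We shall close contours by the following standard rule.

\begin{lemma}\label{lem:close}
Let $G$ be a half-plane bounded by a horizontal line, possibly cut along $h^-$.
Let $f$ be analytic in $G$ apart from finitely many poles, continuous up to
$\partial G$, of polynomial growth at infinity, and absolutely integrable on
$\partial G$. Then $\int_{\partial G}f\dd z$ is $2\pi i$ times the sum of the
residues.
\end{lemma}

\begin{proof}
Take $z_0$ on the line and $\nu>0$. Multiply $f$ by $(1\pm i\nu(z-z_0))^{-N}$,
with the sign for which this factor has modulus at most $1$ in $G$. For large
$N$ the arcs at infinity contribute nothing. Let $\nu\to0$ by dominated
convergence.
\end{proof}

\subsection{Two formulae from one integral}

For $0<c\le\kappa$, define
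\begin{equation}\label{eq:J}
J(\xi_1,\xi_2)=\frac1{4\pi^2}\int_{\Im z=-c}\!\!\dd z\int_{\Im t=\kappa}\!\!\dd t\;
\frac{\gamma(\xi_1,-z)\,\U(t,z)}{(t-\xi_1)(z-\xi_2)},
\end{equation}
where horizontal lines are run from left to right.

\begin{lemma}\label{lem:J}
Suppose that $d_1=\kappa-\Im\xi_1>0$ and $d_2=|\Im\xi_2+c|>0$, with $\xi_1$ off
$h^-$ or on $P$. Then \eqref{eq:J} converges absolutely, $J$ is analytic at
$\xi$, and
\begin{equation}\label{eq:Jbound}
|J|^2\le C\,(d_1^{-1}+d_1^{-1/2})\,d_2^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have
$|\gamma(\xi_1,-z)|^2\le C(\la{\xi_1}+\la z)\le
C(\la t+\la z)\bigl(1+|t-\xi_1|/\la t\bigr)$.
By the Cauchy--Schwarz inequality and \eqref{eq:tube}, the square of the
integral of the modulus is at most
\[
C\int\Bigl(\frac1{|t-\xi_1|^2}+\frac1{\la t\,|t-\xi_1|}\Bigr)|\mathrm dt|
\int\frac{|\mathrm dz|}{|z-\xi_2|^2},
\]
which gives \eqref{eq:Jbound}. Now regard $s(\xi_1)$ as an independent variable
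in the half-plane $\Im s>-c$, which contains all its values, including those on
$P$. The integrand is analytic in $(s,\xi_1,\xi_2)$, and is locally dominated
by the integrable function $C|\U|\la t^{-1}\la z^{-1/2}$. So $J$ is analytic.
\end{proof}

The integral \eqref{eq:J} defines two analytic functions, one on each side of
the line $\Im\xi_2=-c$. The upper one gives $\W$ and the lower one gives
$\U_4$.

\begin{theorem}\label{th:WH}
Let $|\Im\xi_1|<\kappa$. If $\Im\xi_2>-c$, then
\begin{equation}\label{eq:plus}
\W(\xi)=i\gamma(\xi_1,\xi_2)\bigl\{\gamma(\xi_1,k_2)\,T(\xi)+J(\xi)\bigr\}.
\end{equation}
If $\Im\xi_2<-c$, then
\begin{equation}\label{eq:minus}
\U_4(\xi)=\frac1{\gamma(\xi_1,-\xi_2)}
\left\{\frac1{(\xi_1+k_1)\bigl(\gamma(\xi_1,k_2)+\gamma(\xi_1,-\xi_2)\bigr)}+J(\xi)\right\}.
\end{equation}
\end{theorem}

Since $i\U=\K\W$, formula \eqref{eq:plus} with $c=\kappa$ and its symmetric
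counterpart are the two formulae of \cite[Theorem~3.1]{AS}.

\begin{proof}
Let $\Im z=-c$, and let $|b|\le\kappa$ with $b>\Im\xi_1$. As functions of $t$,
$(\U_2+\U_3)(t,z)$ is analytic and bounded below the line $\Im t=b$, and
$(T+\U_4)(t,z)$ is so above it. Both are square integrable on the line, by
Plancherel's theorem. Lemma~\ref{lem:close} gives
\begin{equation}\label{eq:A}
A(z):=(\U_2+\U_3)(\xi_1,z)=-\frac1{2\pi i}\int_{\Im t=b}\frac{\U(t,z)}{t-\xi_1}\dd t .
\end{equation}
Writing $\gamma_\pm(z)=\gamma(\xi_1,\pm z)$ and $\gamma_0=\gamma(\xi_1,k_2)$,
we thus have
\begin{equation}\label{eq:JA}
J=\frac1{2\pi i}\int_{\Im z=-c}\frac{\gamma_-(z)A(z)}{z-\xi_2}\dd z .
\end{equation}
Multiply $\U=T+A+\U_4$ by $\gamma_-$, and use \eqref{eq:fact} and
$\gamma_0^2-\gamma_-^2=z+k_2$. On the line $\Im z=-c$ this gives
$\gamma_-A=\Phi_+-\Phi_-$, where, at the point $(\xi_1,z)$,
\[
\Phi_+=\gamma_-\U-\gamma_0T=-\frac{i\W}{\gamma_+}-\gamma_0T,\qquad
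\Phi_-=\gamma_-\U_4-\frac1{(\xi_1+k_1)(\gamma_0+\gamma_-)} .
\]
By \eqref{eq:Wplus} and \eqref{eq:s}, $\Phi_+$ is analytic and of polynomial
growth above the line. The same is true of $\Phi_-$ below it, as $\gamma_0$ and
$\gamma_-$ both lie in the first quadrant.

For almost every $\xi_1$, \eqref{eq:tube} shows that $\Phi_+$ is square
integrable on the line. Then $\Phi_+/(z-\xi_2)$ is integrable, and by
Lemma~\ref{lem:J} so is $\Phi_-/(z-\xi_2)$. Applying Lemma~\ref{lem:close} to
each, we find $J=\Phi_+(\xi_2)$ above the line and $J=\Phi_-(\xi_2)$ below it.
These are \eqref{eq:plus} and \eqref{eq:minus}. By continuity they hold for
every $\xi_1$ in the strip.
\end{proof}

\subsection{Domains of analyticity}

A function is called analytic on a set if it is analytic in a neighbourhood of
that set. All continuations start from the real plane. The residues will
involve
\[
r_1(z)=\frac1{\gamma(k_1,-z)\bigl(\gamma(k_1,k_2)+\gamma(k_1,-z)\bigr)}
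\]
and its symmetric counterpart $r_2$. Both are analytic and bounded for
$\Im z\le0$, and
\begin{equation}\label{eq:r}
\frac1{z+k_2}+r_1(z)=\frac{\gamma(k_1,k_2)}{(z+k_2)\,\gamma(k_1,-z)} .
\end{equation}

\begin{theorem}\label{th:domains}
The following statements and their symmetric counterparts hold.
\begin{itemize}
\item[(i)] $\W$ is analytic on $D_1\times(\hat H^+\cup\R)$ and on
$P\times\hat H^+$, and is continuous up to $P\times\R$. It has a simple pole at
$\xi_1=-k_1$, with
\begin{equation}\label{eq:resW}
\Res_{\xi_1=-k_1}\W=\frac{i\gamma(k_1,\xi_2)\gamma(k_1,k_2)}{\xi_2+k_2}.
\end{equation}
\item[(ii)] $\U_4$ is analytic on $(H_1^-\cup P)\times\hat H^-$, with a simple
pole of residue $r_1(\xi_2)$ at $\xi_1=-k_1$. Away from this pole it is bounded
for $\Im\xi_{1,2}\le-\kappa$.
\item[(iii)] $\U'$ and $\U$ are analytic on
$(H_1^-\cup P)\times(H_2^-\cup P)$. The pole of $\U$ at $\xi_1=-k_1$ is simple,
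and its residue is the function \eqref{eq:r} at $z=\xi_2$.
\end{itemize}
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:J}, only the explicit factors in
Theorem~\ref{th:WH} need to be examined. Recall that $\Im s(\xi_1)$ is positive
off the cuts and zero on $P$.

(i) The region $\Im\xi_1\ge-\kappa$ is covered by \eqref{eq:Wplus}, and
elsewhere we use \eqref{eq:plus}. The factor $\gamma(\xi_1,k_2)$ is analytic.
So is $\gamma(\xi_1,\xi_2)$, except on $P\times\R$, where it is continuous. The
pole comes from $T$.

(ii) In \eqref{eq:minus}, both $s(\xi_1)+k_2$ and $s(\xi_1)-\xi_2$ have
positive imaginary parts. The two roots are therefore analytic, and their sum
has modulus at least $|\gamma(\xi_1,-\xi_2)|\ge|\Im\xi_2|^{1/2}$. This
continues $\U_4$ for $\Im\xi_2<-c$ and displays the pole. As $c$ is arbitrarily
small, all of $\hat H^-$ is reached. For the bound, use \eqref{eq:Jbound} with
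$c=\kappa/2$.

(iii) Add the three terms of \eqref{eq:split}, using (ii) for $\U_4$ and its
counterpart for $\U_2$. The term $\U_3$ is analytic on
$\hat H^-\times\hat H^-$.
\end{proof}

For completeness we record the second formula of \cite{AS}. It is not used
below, and its proof is in Appendix~\ref{app:second}.

\begin{theorem}\label{th:second}
For $-\kappa<\Im\xi_1<0<\Im\xi_2<\kappa$,
\[
\W(\xi)=\frac{\gamma(\xi_1,\xi_2)}{4\pi^2}\int_P\!\dd z\int_\R\!\dd t\,
\frac{\gamma(\xi_1,-z)\K(t,z)\W(t,z)}{(t-\xi_1)(z-\xi_2)}
+\frac{i\gamma(\xi_1,\xi_2)\gamma(\xi_1,k_2)\gamma(k_2,k_1)}
{(\xi_1+k_1)(\xi_2+k_2)\gamma(k_2,-\xi_1)},
\]
and the integral converges absolutely.
\end{theorem}

\section{Additive crossing and the reformulation}\label{sec:add}

\subsection{The reformulated problem}

For $z\in h^-$, let $z^{\rm l}$ and $z^{\rm r}$ be the corresponding points on
the two shores.

\begin{definition}[\cite{AS}]
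A function $f$ with continuous boundary values on $P\times P$ has the
\emph{additive crossing} property if, for all $\xi_1,\xi_2\in h^-$,
\begin{equation}\label{eq:add}
f(\xi_1^{\rm l},\xi_2^{\rm l})+f(\xi_1^{\rm r},\xi_2^{\rm r})
-f(\xi_1^{\rm l},\xi_2^{\rm r})-f(\xi_1^{\rm r},\xi_2^{\rm l})=0 .
\end{equation}
\end{definition}

This relation is linear in $f$, and it is automatic if $f$ has no jump in one
of the two variables.

Now let $\W$ be any function analytic near $\R^2$, and define $\U$, $\U'$ and
$u$ by \eqref{eq:ansatz}. Consider the following conditions. The first four are
those of \cite[\S4.4]{AS}, with the real boundaries included as in Theorems~3.3
and~3.5 there.
\begin{itemize}
\item[$1'$.] $\W$ is analytic on $D_1\times(\hat H^+\cup\R)$ and on
$(\hat H^+\cup\R)\times D_2$.
\item[$1''$.] $\W$ has simple poles at $\xi_1=-k_1$ and $\xi_2=-k_2$, with
residues given by \eqref{eq:resW} and its symmetric counterpart.
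\item[$2'$.] $\U'$ is analytic on $H_1^-\times H_2^-$.
\item[$2''$.] $\U'$ has the additive crossing property.
\item[G.] For some $\delta\in(0,\kappa]$, $\W$ has polynomial growth for
$\Im\xi_{1,2}\ge-\delta$, and $\U'$ has polynomial growth for
$\Im\xi_{1,2}\le-\delta$ when each $\xi_j$ stays outside a small disc about
$-k_j$.
\end{itemize}

\begin{theorem}\label{th:main}
\leavevmode
\begin{itemize}
\item[(a)] The spectral function $\W$ of the solution satisfies $1'$, $1''$,
$2'$, $2''$ and {\rm G}.
\item[(b)] If a function $\W$ satisfies these five conditions, then $\W$ is
1/4-based and $\U'$ is 3/4-based. If \eqref{eq:E} also holds, the field
\eqref{eq:ansatz} is the solution of the quarter-plane problem.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:meixner}
The first assertion of (b) uses no edge or vertex condition. It therefore
justifies replacing conditions 1 and 2 of \cite[Theorem~2.4]{AS}, whichever
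form is chosen for the other two. Those two require decay of $\W$ with exponent
$-1/2$ when one variable grows, and with exponent $-1-\lambda$,
$\lambda>-1/2$, when both do. Taken uniformly, they read
$|\W|\le CM^{-1/2}m^{-1/2-\lambda}$, where $M$ and $m$ are the larger and the
smaller of $\la{\xi_1}$ and $\la{\xi_2}$. This implies \eqref{eq:E}, since
$M^{-2}m^{-1-2\lambda}$ is integrable on $\R^2$.
\end{remark}

\begin{proof}[Proof of (a)]
Conditions $1'$, $1''$, $2'$ and G are contained in
Theorem~\ref{th:domains} and \eqref{eq:Wplus}, with $\delta=\kappa$. In the sum
$\U'=\U_2+\U_3+\U_4$, the term $\U_4$ has no jump in $\xi_2$, the term $\U_2$
has none in $\xi_1$, and $\U_3$ has none at all. This proves $2''$.
\end{proof}

\begin{proof}[Proof of (b)]
We use the contour deformation of \cite[\S4.3]{AS}, but remove the poles first.
It suffices to test the inverse transforms against products
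$\phi_1(x_1)\phi_2(x_2)$, with $\phi_j\in C_c^\infty(\R)$. This amounts to
integrating over $\R^2$ against $\psi_1(\xi_1)\psi_2(\xi_2)$, where
$\psi_j(z)=\frac1{2\pi}\int\phi_j(x)e^{-izx}\dd x$. The entire function
$\psi_j$ decays faster than any power in the closed upper half-plane if
$\phi_j$ is supported in $x<0$, and in the closed lower one if $\phi_j$ is
supported in $x>0$. In the first case we close the $\xi_j$ contour upwards and
get $\int\W\psi_1\psi_2\dd\xi=0$. Thus $\W$ is 1/4-based.

Now let both $\phi_j$ be supported in $x>0$, and write
\[
\U'=\frac{r_1(\xi_2)}{\xi_1+k_1}+\frac{r_2(\xi_1)}{\xi_2+k_2}+V .
\]
The first two terms contribute nothing, as we see by closing the $\xi_2$ and
the $\xi_1$ contour, respectively, downwards. They have no jumps, so $V$
satisfies \eqref{eq:add}.

The function $V$ is analytic on $H^-\times H^-$. Indeed, its Laurent
coefficients at $\xi_1=-k_1$ are analytic for $\xi_2\in H_2^-\cup\R$, by $1'$,
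$2'$ and \eqref{eq:fact}. Those of negative index vanish for real $\xi_2$, by
$1''$ and \eqref{eq:r}, and hence vanish identically. The line $\xi_2=-k_2$ is
treated symmetrically, and the remaining isolated point is removable by
Hartogs' theorem. By the maximum principle in each variable, the bound in G
holds for $V$ inside the discs too.

We may therefore move both contours in $\int V\psi_1\psi_2\dd\xi$, one at a
time, first to the line $\Im z=-\delta$, and then to the curve
$z=-s(\tau+i\nu)$, $\tau\in\R$. For small $\nu>0$, this curve lies in $H^-$ and
surrounds $h^-$. Letting $\nu\to0$, dominated convergence gives
\[
\int_{\R^2}\U'\psi_1\psi_2\dd\xi=\int_P\int_PV\psi_1\psi_2\dd\xi_1\dd\xi_2=0,
\]
because the two shores are run in opposite directions and $V$ satisfies
\eqref{eq:add}. Thus $\U'$ is 3/4-based. The last assertion of (b) was shown in
Section~\ref{sec:problem}.
\end{proof}

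\subsection{The growth condition cannot be omitted}

Let $\W$ belong to the solution. Take a non-zero $\phi\in C_c^\infty(Q_1)$, and
put
\[
\W^\ast=\bigl(1+(\xi_1+k_1)(\xi_2+k_2)\,\F[\phi]\bigr)\W .
\]
The multiplier is entire and equals $1$ on both polar lines, so $\W^\ast$
satisfies $1'$, $1''$, $2'$ and $2''$. The difference $\W^\ast-\W$ decays
faster than any power for $\Im\xi_{1,2}\ge-\kappa$. Hence $\W^\ast$ satisfies
\eqref{eq:E} and the same edge and vertex bounds as $\W$. Yet $\W^\ast\ne\W$,
so by uniqueness its field is not a solution. The only condition that fails is
the bound on $\U'$ in G, since $\F[\phi]$ grows exponentially in the lower
half-planes.

\section{Concluding remarks}

The local picture of additive crossing in \cite[\S4.2]{AS} is a sum of two
functions, each branching about one line only. For the quarter-plane this
picture holds on the whole product of the lower half-planes, and the summands
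are the transforms of the field over the two quadrants adjacent to the screen.
Each of these quadrants borders one edge, and its transform carries the pole
and the branch line of that edge alone. Since the transforms are analytic in
$s(\xi_1)$ and $s(\xi_2)$, the branching at $\xi_j=-k$ has order at most two.

\appendix

\section{Proof of Lemma~\ref{lem:u}}\label{app:u}

\paragraph*{Existence and decay.}
We use Agmon's method of exponential weights \cite{Agmon}. Let $\varphi$ be a
bounded real function with $|\nabla\varphi|\le a:=3\kappa$. For
$v\in H^1(\Omega)$ and $f=e^\varphi v$, we have, with $L^2$ norms,
\[
B(v,e^{2\varphi}v)=\|\nabla f\|^2-\|f\nabla\varphi\|^2-k^2\|f\|^2
+2i\Im\int_\Omega\bar f\,\nabla\varphi\cdot\nabla f\dd x .
\]
Consequently
\begin{align*}
\Re\bigl(i\bar kB(v,e^{2\varphi}v)\bigr)
&\ge\Im k\,\bigl(\|\nabla f\|^2+(|k|^2-a^2)\|f\|^2\bigr)-2a\Re k\,\|f\|\,\|\nabla f\|\\
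&\ge c_0\|f\|_{H^1}^2
\end{align*}
for some $c_0>0$, since the determinant of this quadratic form is
$|k|^2((\Im k)^2-a^2)>0$.

Let $g=-e^{i(k_1x_1+k_2x_2)}\chi(x_1)\chi(x_2)\chi(-x_3)$, where $\chi$ is
smooth, equals $1$ on $[0,\infty)$ and vanishes on $(-\infty,-1]$. Then
$e^{a|x|}g\in H^1(\Omega)$. With $\varphi=0$, the Lax--Milgram theorem gives a
unique solution $u=g+v$, where $v$ vanishes on $Q_1$. With
$\varphi=\min(a|x|,N)$, equation \eqref{eq:weak} gives
$c_0\|f\|_{H^1}^2\le|k|\,|B(g,e^{2\varphi}v)|\le C\|f\|_{H^1}$, where $C$ is
independent of $N$. Letting $N\to\infty$ proves the decay estimate.

\paragraph*{Pointwise conditions.}
Extend $u$ evenly to $\R^3$ and put $u^{\rm t}=u+u^{\rm in}$. Test the equation
for $u^{\rm t}$ with $\phi\,u^{\rm t}(|u^{\rm t}|^2+\nu^2)^{-1/2}$, where
$0\le\phi\in C_c^\infty(\R^3)$. This is admissible because $u^{\rm t}$ vanishes
on the screen. As $\nu\to0$ we obtain Kato's inequality
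$-\Delta|u^{\rm t}|\le|k|^2|u^{\rm t}|$, weakly in all of $\R^3$. Off the
screen the same holds for $|u|$.

On a unit ball, a non-negative subsolution is bounded by a constant times its
$L^2$ norm on the doubled ball \cite[Theorem~8.17]{GT}. So $u^{\rm t}$ is
locally bounded. Also $u\to0$ at infinity: apply the bound to $|u|$ on balls
away from the screen, and to $|u^{\rm t}|$ on balls near it, where
$u^{\rm in}\to0$.

Finally, let $x^0$ be a point of an edge other than the vertex. Take polar
coordinates $(\rho,\theta)$ about the edge, with the screen at
$\theta=0,2\pi$, and set
\[
q=\rho^{1/2}\sin(\theta/2),\qquad \beta=q-q^{3/2}+|x-x^0|^2 .
\]
In a small ball about $x^0$, slit along the screen, we have
$\beta\ge|x-x^0|^2$ and $\Delta\beta=6-3/(16\rho q^{1/2})\le-1$. The weak
maximum principle gives $|u^{\rm t}|\le C\beta$ there, which is the edge
estimate. \qed

\section{Proof of Theorem~\ref{th:second}}\label{app:second}

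Take $c=\kappa$ in \eqref{eq:JA} and $b=0$ in \eqref{eq:A}. Let $t$ be real,
and let $z\in H^-\cup P$ with $\Im z\le-\kappa$. The symmetric counterparts of
\eqref{eq:plus} and \eqref{eq:fact} give
\[
\U(t,z)=\frac{\gamma(z,k_1)\,T(t,z)+J^\ast(t,z)}{\gamma(z,-t)},
\]
where $J^\ast$ is the counterpart of $J$. By \eqref{eq:Jbound}, away from
$z=-k_2$ we have
\[
|\U(t,z)|\le C\,|s(z)-t|^{-1/2}\,|\Im z|^{-1/4}.
\]
The inequality $\la s^{1/3}\le\la t^{1/3}+|s-t|^{1/3}$ shows that
$\int_\R|s-t|^{-1/2}\la t^{-1}\dd t\le C\la s^{-1/3}$, and the singularity at
$t=s$ is uniformly integrable. Hence the integral \eqref{eq:A} continues $A$ to
this region, with a simple pole at $-k_2$. The continuation is continuous up to
$P$ and bounded at infinity. On $P$ it is $O(|z|^{-7/12})$, so the integrand of
\eqref{eq:JA} is $O(|z|^{-13/12})$ there. The same estimates give the absolute
convergence of the double integral.

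The residue of $\U(t,z)$ at $z=-k_2$ is $(t+k_1)^{-1}+r_2(t)$. The Cauchy
integral \eqref{eq:A} annihilates the first term and reproduces the second, so
the residue of $A$ is $r_2(\xi_1)$. Lemma~\ref{lem:close} now yields
\[
J=\frac1{2\pi i}\int_P\frac{\gamma(\xi_1,-z)A(z)}{z-\xi_2}\dd z
+\frac{\gamma(\xi_1,k_2)\,r_2(\xi_1)}{\xi_2+k_2}.
\]
Substituting this in \eqref{eq:plus}, and using $i\U=\K\W$ and the counterpart
of \eqref{eq:r}, we obtain the stated formula. \qed

\end{document}
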